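\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{proofof}[1]{\medskip\noindent{\sc Proof of #1.}}{\quad$\square$\medskip}

\title[The Optimal Exponent in the Balayage Condition]{Positive Solutions to Schr\"odinger's Equation and the Optimal Exponent in the Balayage Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded $C^2$ domain, let $\delta$ be the distance to $\partial\Omega$, and let $q\ge0$ have form bound $\lambda<1$. Frazier and Verbitsky proved that the problem $-\triangle u=qu$, $u|_{\partial\Omega}=1$, has a positive solution if $e^{CP^*(\delta q)}$ is integrable on $\partial\Omega$, where $P^*$ is the balayage and $C$ is large enough. We study the best $C$. For $n=2$ it is exactly $1/(1-\lambda)$. For $n=3$ it exceeds $1$ by a quantity comparable to $\frac{\lambda}{1-\lambda}\log\frac{e}{1-\lambda}$, and for $n\ge4$ by a quantity comparable to $\lambda(1-\lambda)^{-(n-1)/2}$. We also obtain pointwise bounds with the sharp constant in $\R^3$, in $\R^4$, and in planar domains, where no condition on the boundary or the connectivity is needed.
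\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be a domain in $\R^n$, $n\ge2$, with Green's function $G$, and let $q\in L^1_{loc}(\Omega)$, $q\ge0$. This paper concerns the problem
\begin{equation}\label{dir}
\left\{\begin{aligned}-\triangle u&=qu,\quad u\ge0&&\text{in }\Omega,\\ u&=1&&\text{on }\partial\Omega.\end{aligned}\right.
\end{equation}
Its formal minimal solution is the gauge
\[
u_1=\sum_{j=0}^\infty T^j1,\qquad Tf(x)=\int_\Omega G(x,y)f(y)q(y)\,dy .
\]
When $\Omega$ is a bounded $C^2$ domain, let $\delta(x)=\dist(x,\partial\Omega)$, let $P$ be the Poisson kernel and $\sigma$ the surface measure, and let $P^*f(z)=\int_\Omega P(x,z)f(x)\,dx$ be the balayage of $f$. Two conditions govern the solvability of \eqref{dir}. They are the form bound
\begin{equation}\label{form}
\int_\Omega h^2q\,dx\le\lambda\int_\Omega|\nabla h|^2dx\quad\text{for all }h\in C_0^\infty(\Omega),
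\end{equation}
and the balayage condition
\begin{equation}\label{bal}
\int_{\partial\Omega}e^{CP^*(\delta q)}\,d\sigma<\infty .
\end{equation}

Frazier and Verbitsky (\cite{FV1}, Theorem 1.2, where $\lambda=\beta^2$) showed that \eqref{form} with $\lambda<1$ and \eqref{bal} with a large constant $C(\Omega,\lambda)$ are sufficient. They also showed that \eqref{form} with $\lambda=1$ and \eqref{bal} with a small constant are necessary. In \cite{FV2} they extended the theory to uniform domains and raised the constant in the necessary condition to $1$. In both papers the sufficient constant comes from the kernel estimates of Frazier, Nazarov and Verbitsky \cite{FNV}. That argument does not give a constant tending to $1$ as $\lambda\to0$, and we know of no earlier result on the best constant.

Our main theorem determines this constant exactly in the plane. In higher dimensions it determines the excess of the constant over $1$, up to a factor independent of $\lambda$. For $0<\lambda<1$ put
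\[
\Gamma_s(\lambda)=\begin{cases}(1-\lambda)^{-1},&0<s<3,\\ (1-\lambda)^{-1}\log\frac{e}{1-\lambda},&s=3,\\ (1-\lambda)^{-(s-1)/2},&s>3.\end{cases}
\]

\begin{Thm}\label{main}
Suppose $\Omega\subset\R^n$, $n\ge2$, is a bounded $C^2$ domain. There are constants $0<\kappa_1\le\kappa_2$ depending only on $\Omega$, with $\kappa_1=\kappa_2=1$ if $n=2$, such that the following hold for every $\lambda\in(0,1)$.

(i) If $q$ satisfies \eqref{form}, and \eqref{bal} holds with $C=1+\kappa_2\lambda\Gamma_n(\lambda)$, then $u_1$ is a positive very weak solution of \eqref{dir}, and
\begin{equation}\label{L1}
\|u_1\|_{L^1(\Omega)}\le|\Omega|+C_1(\Omega,\lambda)\int_{\partial\Omega}e^{CP^*(\delta q)}\,d\sigma .
\end{equation}

(ii) If $C<1+\kappa_1\lambda\Gamma_n(\lambda)$, there is a locally bounded $q\ge0$ satisfying \eqref{form} and \eqref{bal} for which \eqref{dir} has no positive very weak solution.

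(iii) If $C>1$, there is a $q\ge0$ satisfying \eqref{form} for which \eqref{dir} has a positive very weak solution but \eqref{bal} fails.
\end{Thm}

Thus for $n=2$, among potentials satisfying \eqref{form}, condition \eqref{bal} is sufficient if and only if $C\ge1/(1-\lambda)$, and necessary if and only if $C\le1$. In every dimension the gap between the necessary and the sufficient exponent cannot be removed, and it has size $\approx\lambda$ as $\lambda\to0$.

In the plane we can dispense with all assumptions on the domain. The planar results of \cite{FV2} are for bounded finitely connected domains.

\begin{Thm}\label{plane}
Suppose $\Omega\subset\R^2$ is any domain with a Green's function, and \eqref{form} holds with $\lambda<1$. For $x\in\Omega$, let $\pi:\D\to\Omega$ be a holomorphic universal covering by the unit disk with $\pi(0)=x$, and let
\[
B_x(\zeta)=\frac1{2\pi}\int_\D\log\frac1{|y|}\;\frac{1-|y|^2}{|y-\zeta|^2}\;q(\pi(y))\,|\pi'(y)|^2\,dy,\qquad|\zeta|=1 .
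\]
Then
\begin{equation}\label{planeest}
\int_{\partial\D}e^{B_x(\zeta)}\frac{|d\zeta|}{2\pi}\le u_1(x)\le\int_{\partial\D}e^{B_x(\zeta)/(1-\lambda)}\frac{|d\zeta|}{2\pi}.
\end{equation}
The constant $1/(1-\lambda)$ cannot be lowered, even when $\Omega=\D$.
\end{Thm}

The new part of \eqref{planeest} is the upper bound; the lower bound is that of \cite{FV2} applied in $\D$ (see also \cite{GH}). The upper bound rests on the following quantitative form of Theorem 3.1 in \cite{FNV}.

\begin{Thm}\label{kernel}
Let $(X,\omega)$ be a $\sigma$-finite measure space with a measurable metric $\rho$, and let $s>0$. Suppose $K$ is a symmetric kernel, and $Tf=\int K(\cdot,y)f(y)\,d\omega(y)$ has norm at most $\lambda<1$ on $L^2(\omega)$.

(i) If $K=\rho^{-s}$ and $s\le2$, then $\sum_{j\ge0}T^j1\le e^{T1/(1-\lambda)}$ on $X$.

(ii) If $A^{-1}\rho^{-s}\le K\le A\rho^{-s}$, then $\sum_{j\ge0}T^j1\le e^{C(A,s)\Gamma_s(\lambda)\,T1}$ on $X$.
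\end{Thm}

\begin{Cor}\label{point}
Suppose \eqref{form} holds with $\lambda<1$.

(i) If $\Omega=\R^3$ or $\R^4$, then $u_1\le e^{Gq/(1-\lambda)}$, and the constant is sharp. If $\Omega=\R^n$, $n\ge5$, then $u_1\le e^{C(n)\Gamma_{n-2}(\lambda)Gq}$.

(ii) If $\Omega$ is a bounded $C^2$ domain and $n\ge3$, then for all $x\in\Omega$,
\[
u_1(x)\le\int_{\partial\Omega}e^{C(\Omega)\Gamma_n(\lambda)\int_\Omega G(x,y)\frac{P(y,z)}{P(x,z)}q(y)\,dy}\,P(x,z)\,d\sigma(z).
\]
\end{Cor}

The proof in \cite{FNV} estimates each term of the Neumann series by decomposing chains of points. We use instead one weighted energy identity, of the kind familiar from Agmon's work \cite{Ag}, with a weight built from the solution itself. The weight is a running minimum, as in F.~Riesz's rising sun lemma; a running minimum along chains also occurs in \cite{FNV}. Our first counterexample borrows the small balls of capacitary homogenization \cite{CM}, and the second is analyzed with a logarithmic estimate in the manner of Moser \cite{Mo}.

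Section \ref{prelim} collects preliminary facts. Section \ref{neumann} contains the energy estimate and the proof of Theorem \ref{kernel}. The upper bounds for the gauge are derived in Section \ref{positive}. The examples are constructed in Section \ref{examples}, which ends with remarks on the equation $-\triangle v=|\nabla v|^2+q$.

\section{Very Weak Solutions and Green's Function}\label{prelim}

As is well known, \eqref{form} is equivalent to $\|T\|\le\lambda$ on $L^2(q\,dx)$ (see \cite{FV1}, Lemma 3.1, and \cite{FV2}, Sec.~1). By Schur's test, this holds if $Tw\le\lambda w$ for some $w$ that is positive and finite $q\,dx$-a.e. For a positive function $m$, the operator $T_mf=T(mf)/m$ on $L^2(m^2q\,dx)$ is unitarily equivalent to $T$. Its kernel is
\[
K_m(x,y)=\frac{G(x,y)}{m(x)m(y)} .
\]

Now let $\Omega$ be a bounded $C^2$ domain. Unless we say otherwise, constants implied by $\lesssim$ and $\approx$ depend only on $\Omega$. We take the following from \cite{FV1}, Sec.~2 and Lemma 3.2. Problem \eqref{dir} has a positive very weak solution if and only if $u_1<\infty$ a.e., and then $u_1$ is the minimal one. Moreover $G1\approx\delta$, and with $u_0=\sum_{j\ge0}T^j(G1)$,
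\begin{equation}\label{dual}
\|u_1\|_{L^1(\Omega)}=|\Omega|+\int_\Omega u_0q\,dx=|\Omega|+\int_{\partial\Omega}P^*(u_0q)\,d\sigma .
\end{equation}
The standard estimates recalled in \cite{FV1} give
\begin{equation}\label{green}
\begin{gathered}
\frac{\delta(x)\delta(y)}{(|x-y|+\delta(x)+\delta(y))^n}\lesssim G(x,y)\lesssim\frac{\delta(x)\delta(y)}{|x-y|^n},\\
P(x,z)\approx\frac{\delta(x)}{|x-z|^n},
\end{gathered}
\end{equation}
and, for $n\ge3$,
\begin{equation}\label{green3}
G(x,y)\approx\frac{\delta(x)\delta(y)}{|x-y|^{n-2}\max(|x-y|,\delta(x),\delta(y))^2}.
\end{equation}

\begin{Lemma}\label{holder}
There is $c>0$ such that if $x,y\in\Omega$, $z\in\partial\Omega$ and $|y-z|\le c|x-z|$, then
\[
\Big|\frac{G(x,y)}{\delta(y)}-P(x,z)\Big|\lesssim P(x,z)\Big(\frac{|y-z|}{|x-z|}\Big)^{1/2}.
\]
\end{Lemma}

\begin{proof}
Let $R=|x-z|$. In $\Omega\cap B(z,R/2)$ the function $G(x,\cdot)$ is harmonic and $\lesssim\delta(x)R^{1-n}$, and it vanishes on $\partial\Omega$. By the boundary $C^{1,1/2}$ estimate (\cite{GT}, Corollary 8.36), its gradient has H\"older seminorm $\lesssim P(x,z)R^{-1/2}$ in $\Omega\cap B(z,3cR)$. At $z$ the gradient is $P(x,z)$ times the inner normal. Now integrate the gradient along the segment from the nearest boundary point to $y$. The direction of this segment differs from the normal at $z$ by $O(|y-z|)$.
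\end{proof}

Suppose \eqref{form} holds with $\lambda\le1$. Testing it with $\delta$ times a cutoff function gives $\int_{\Omega\cap B(z,t)}\delta^2q\,dx\lesssim t^n$ for $z\in\partial\Omega$. Summing over dyadic $t$, we get
\begin{equation}\label{error}
\int_\Omega\delta(x)^2|x-z|^{\frac12-n}q(x)\,dx\lesssim1 .
\end{equation}
Fix $x_0\in\Omega$ and let $m_0=\min(1,G(x_0,\cdot))$. By Lemma \ref{holder},
\[
|m_0(y)/P(x_0,z)-\delta(y)|\lesssim\delta(y)|y-z|^{1/2}\qquad(y\in\Omega).
\]
Hence \eqref{error} gives
\begin{equation}\label{compare}
\big|P^*(m_0q)(z)/P(x_0,z)-P^*(\delta q)(z)\big|\lesssim1 .
\end{equation}
Corollary 1.3(B) of \cite{FV2} states that if $u_1\not\equiv\infty$, then $\|T\|\le1$ and $\exp\big(P^*(m_0q)/P(x_0,\cdot)\big)$ is integrable with respect to harmonic measure. Therefore
\begin{equation}\label{nec}
u_1\not\equiv\infty\quad\Longrightarrow\quad\int_{\partial\Omega}e^{P^*(\delta q)}\,d\sigma<\infty .
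\end{equation}

The next lemma will supply the metrics we need.

\begin{Lemma}\label{metric}
Let $Y\subset\R^n$, and let $B$ be a symmetric function on $Y\times Y$ with $|x-y|\le B(x,y)\le B(x,w)+|w-y|$ for all $x,y,w\in Y$. Let $\Lambda$ be positive on $(0,\infty)^2$, homogeneous of degree one and nondecreasing in each variable, with $\Lambda(0,\cdot)=0$. Then $\rho(x,y)=\Lambda(|x-y|,B(x,y))$ is a metric.
\end{Lemma}

\begin{proof}
Let $x,w,y$ be distinct. By symmetry we may assume that $p=B(x,w)/|x-w|\le B(w,y)/|w-y|$. Put $t=|x-w|+|w-y|$. Then $|x-y|\le t$, and $B(x,y)\le pt$ because $p\ge1$. So $\rho(x,y)\le t\Lambda(1,p)\le\rho(x,w)+\rho(w,y)$.
\end{proof}

\section{Estimates for Neumann Series}\label{neumann}

\begin{Lemma}\label{key}
Let $(X,\omega)$ be $\sigma$-finite, and let $K\ge0$ be a symmetric kernel whose operator $T$ has norm at most $\lambda<1$ on $L^2(\omega)$. Let $r:X\to(0,\infty)$ be measurable, and put
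\[
v=\sum_{j\ge0}T^j1,\qquad U=1+\int_Xv\,r^{-2}\,d\omega,\qquad a=\int_Xr^{-2}\,d\omega .
\]

(a) If $K(x,y)\le(r(x)-r(y))^{-2}$ whenever $r(x)>r(y)$, then
\[
\log U\le a/(1-\lambda).
\]

(b) If $K(x,y)\le A(r(x)^{2/s}-r(y)^{2/s})^{-s}$ whenever $r(x)>r(y)$, then
\[
\log U\le C(A,s)\Gamma_s(\lambda)\,a.
\]

(c) Let $A\ge1$ and $\gamma>0$. Suppose that $K(x,y)\ge A^{-1}\max(r(x),r(y))^{-2}$ for all $x,y$, and that
\[
K(x,y)\le r(x)^{-2}\big(1+A(r(y)/r(x))^\gamma\big)\quad\text{whenever }r(x)>Ar(y).
\]
Then there is $b=b(A,\gamma)$ such that $\log U\le a/(1-b\lambda)$ if $\lambda<1/b$.
\end{Lemma}

\begin{proof}
By monotone convergence we may assume that $\omega$ is finite and that $r$ and $1/r$ are bounded. Then $v\in L^2(\omega)$, and $d\nu=v\,r^{-2}d\omega$ is a finite measure.

\emph{The weight.} For $\rho>0$ define
\[
F(\rho)=1+\nu\{r>\rho\},\qquad H(\rho)=\min_{t\ge1}tF(t\rho),\qquad g(\rho)=\frac1{\rho H(\rho)} .
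\]
The minimum exists because $F\ge1$ is nonincreasing and right continuous, hence lower semicontinuous. Clearly $H\le F$ and $H$ is nonincreasing. Since $1/g(\rho)=\min_{\tau\ge\rho}\tau F(\tau)$, the function $g$ is nonincreasing too. Therefore
\begin{equation}\label{slope}
\rho/\tau\le g(\tau)/g(\rho)\le1\qquad(\tau\ge\rho).
\end{equation}
Let $\rho^*\ge\rho$ be the first point at which $\tau F(\tau)$ attains its minimum over $[\rho,\infty)$. Then $g$ is constant on $[\rho,\rho^*]$, and
\begin{equation}\label{sun}
F(\rho^*)\le H(\rho),\qquad\nu\{\rho^*<r\le\tau\}\le(1-\rho^*/\tau)F(\rho^*)\quad(\tau\ge\rho^*).
\end{equation}

We write $g(x)$ for $g(r(x))$, and $\|\cdot\|$ for the norm of $L^2(\omega)$. Put
\[
Z=\int\frac{d\nu}{H(r)}=\int gv\,r^{-1}\,d\omega\le a^{1/2}\|gv\| .
\]
For $0\le t\le\nu(X)$, the set where $F(r)\le1+t$ has $\nu$-measure at least $t$. Hence
\[
Z\ge\int\frac{d\nu}{F(r)}\ge\int_0^{\nu(X)}\frac{dt}{1+t}=\log U .
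\]
Consequently, for any $\Lambda>0$,
\begin{equation}\label{goal}
\|gv\|^2\le\Lambda Z\quad\Longrightarrow\quad\log U\le\Lambda a .
\end{equation}

\emph{The energy identity.} For a kernel $k$ let
\[
D(k)=\iint_{r(x)>r(y)}k(x,y)\,(g(y)-g(x))^2\,v(x)v(y)\,d\omega(x)\,d\omega(y).
\]
Multiply $v=1+Tv$ by $g^2v$, integrate, and symmetrize. The result is $\|gv\|^2=\int g^2v\,d\omega+\langle T(gv),gv\rangle+D(K)$. Thus
\begin{equation}\label{energy}
(1-\lambda)\|gv\|^2\le\int g^2v\,d\omega+D(K).
\end{equation}

We estimate $D$ in two ways. First let $K_h$ be the part of $K$ where $r(x)\le e^hr(y)$. For such pairs with $r(x)>r(y)$, \eqref{slope} gives $(g(y)-g(x))^2\le2(\cosh h-1)g(x)g(y)$. Hence
\begin{equation}\label{near}
D(K_h)\le(\cosh h-1)\,\lambda\,\|gv\|^2 .
\end{equation}
Second, fix $y$ and write $\rho=r(y)$, $\tau=r(x)>\rho$. The quantity $1-g(\tau)/g(\rho)$ vanishes if $\tau\le\rho^*$. Otherwise it is at most $1-\rho^*/\tau$, by \eqref{slope}. Since $g^2v\,d\omega=H^{-2}d\nu$, we obtain for every $k\ge0$
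\begin{equation}\label{far}
\begin{gathered}
\int g^2v\,d\omega+D(k)\le\int\frac{1+I_k(y)}{H(r(y))^2}\,d\nu(y),\\
I_k(y)=\int_{\{\tau>\rho^*\}}\tau^2k(x,y)\Big(1-\frac{\rho^*}\tau\Big)^2d\nu(x).
\end{gathered}
\end{equation}

\emph{Proof of (a).} Here $K(x,y)\le(\tau-\rho^*)^{-2}$ for $\tau>\rho^*$, so the integrand in $I_K$ is at most $1$. Thus $1+I_K(y)\le F(\rho^*)\le H(\rho)$. By \eqref{energy} and \eqref{far}, $(1-\lambda)\|gv\|^2\le Z$, and \eqref{goal} applies.

\emph{Proof of (b).} Constants may now depend on $A$ and $s$. Take $h^2=(1-\lambda)/2$, so that \eqref{near} gives $D(K_h)\le\frac12(1-\lambda)\|gv\|^2$. Let $k=K-K_h$ and $\theta=\log(\tau/\rho^*)>0$. Where $k\ne0$ we have $\log(\tau/\rho)\ge\max(\theta,h)$. So the integrand in $I_k$ is $\lesssim1$ if $\theta>1$, and $\lesssim\theta^2\max(\theta,h)^{-s}$ if $\theta\le1$. By \eqref{sun}, $\nu\{0<\theta\le t\}\le tF(\rho^*)$. Splitting the range of $\theta$ dyadically gives
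\[
1+I_k(y)\lesssim F(\rho^*)\Big(1+\sum_{j\ge0}2^{-3j}\max(2^{-j},h)^{-s}\Big)\lesssim H(\rho)\,(1-\lambda)\Gamma_s(\lambda).
\]
Indeed, the sum is $O(1)$, $O(\log(e/h))$ or $O(h^{3-s})$ according as $s<3$, $s=3$ or $s>3$. Now \eqref{energy} and \eqref{far} give $\|gv\|^2\lesssim\Gamma_s(\lambda)Z$.

\emph{Proof of (c).} Constants may depend on $A$ and $\gamma$. For $r(x)>r(y)$ we have $K\le K_{\log A}+k_0+k_1$, where $k_0=r(x)^{-2}$ and $k_1=A\,r(x)^{-2}(r(y)/r(x))^\gamma$. As in (a), $\int g^2v\,d\omega+D(k_0)\le Z$. By \eqref{near}, $D(K_{\log A})\lesssim\lambda\|gv\|^2$.

Let $X_j=\{2^j\le r<2^{j+1}\}$. Testing $T$ on $\chi_{X_j}$ and using the lower bound on $K$ gives $\int_{X_j}r^{-2}d\omega\le4A\lambda$. Hence the numbers $\xi_j=\int_{X_j}gv\,r^{-1}d\omega$ satisfy $\sum\xi_j^2\le4A\lambda\|gv\|^2$. By \eqref{slope}, $(g(y)-g(x))^2\le g(x)g(y)r(x)/r(y)$, and so
\[
D(k_1)\lesssim\sum_{i\ge j}2^{-\gamma(i-j)}\xi_i\xi_j\lesssim\lambda\|gv\|^2 .
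\]
Therefore $(1-b\lambda)\|gv\|^2\le Z$, and \eqref{goal} completes the proof.
\end{proof}

\begin{proofof}{Theorem \ref{kernel}}
Fix $x\in X$. Since $K(x,x)=\infty$ and $T$ is bounded, $\omega(\{x\})=0$. Let $r=\rho(x,\cdot)^{s/2}$ on $X\setminus\{x\}$. In case (i), $\rho^{s/2}$ is a metric, so Lemma \ref{key}(a) applies, with $U=\sum T^j1(x)$ and $a=T1(x)$. In case (ii), Lemma \ref{key}(b) applies. We then have $a\le A\,T1(x)$ and $\sum T^j1(x)\le1+A(U-1)\le U^A$.
\end{proofof}

\section{Positive Solutions to Schr\"odinger Equations}\label{positive}

\begin{proofof}{Theorem \ref{main}(i)}
By \eqref{dual} it is enough to prove that
\begin{equation}\label{bdry}
P^*(u_0q)(z)\le C_1e^{CP^*(\delta q)(z)}\qquad(z\in\partial\Omega).
\end{equation}
We fix $z$ and apply Lemma \ref{key} with $K=K_m$ and $d\omega=m^2q\,dx$, for some $m\approx\delta$ and some $r\approx|\cdot-z|^{n/2}$. For any such choice, $u_0\approx mv$ and $P(\cdot,z)\approx m\,r^{-2}$. Hence
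\[
P^*(u_0q)(z)\lesssim U,\qquad a=\int_\Omega m^2r^{-2}q\,dx .
\]

Suppose first that $n\ge3$, and take $m=\delta$. With $r=|\cdot-z|^{n/2}$, the hypothesis of (b) holds with $s=n$, by \eqref{green}, and $a\approx P^*(\delta q)(z)$. This gives \eqref{bdry} with $C\lesssim\Gamma_n(\lambda)$. With $r^{-2}=P(\cdot,z)/\delta$ instead, we have $a=P^*(\delta q)(z)$ exactly. The hypotheses of (c) then hold with $\gamma=1/n$, by \eqref{green} and Lemma \ref{holder}. This gives \eqref{bdry} with $C=1+2b\lambda$ when $\lambda\le1/(2b)$. We use the second bound for these $\lambda$ and the first for the rest, and obtain $C=1+\kappa_2\lambda\Gamma_n(\lambda)$.

Now let $n=2$. Let $\Sigma$ be the component of $\partial\Omega$ containing $z$. Let $\Omega'\supset\Omega$ be the simply connected domain in the Riemann sphere bounded by $\Sigma$, with Green's function $G'$ and Poisson kernel $P'$. Let $\varphi:\Omega'\to\D$ be conformal. By the Kellogg--Warschawski theorem (\cite{Po}, Sec.~3.3), $\varphi$ is $C^{1,1/2}$ up to $\Sigma$ and $\varphi'\ne0$ there. Choose a thin collar $\mathcal N=\{x\in\Omega:\dist(x,\Sigma)<d_0\}$, and define
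\[
m=\begin{cases}\frac12(1-|\varphi|^2)&\text{in }\mathcal N,\\ \delta&\text{in }\Omega\setminus\mathcal N,\end{cases}
\qquad r=\sqrt\pi\,\min(|\varphi-\varphi(z)|,R).
\]
Here $R$ is so small that $r(y)<\sqrt\pi R$ implies $|y-z|<d_0/2$. For $x,y\in\mathcal N$,
\begin{align*}
G(x,y)\le G'(x,y)&=\frac1{4\pi}\log\Big(1+\frac{4m(x)m(y)}{|\varphi(x)-\varphi(y)|^2}\Big)\\
&\le\frac{m(x)m(y)}{\pi|\varphi(x)-\varphi(y)|^2}\le\frac{m(x)m(y)}{(r(x)-r(y))^2}.
\end{align*}
If $r(x)>r(y)$ and $x\notin\mathcal N$, then $|x-y|\ge d_0/2$, so $K_m(x,y)\lesssim1$. After decreasing $R$ we get $K_m(x,y)\le1/(\pi R^2)\le(r(x)-r(y))^{-2}$ in this case too. Thus Lemma \ref{key}(a) gives $\log U\le a/(1-\lambda)$.

It remains to compare $a$ with the balayage. Where $r=\sqrt\pi R$ we have $m^2r^{-2}\lesssim\delta^2$. Elsewhere,
\[
m\,r^{-2}=\frac{P'(x,z)}{|\varphi'(z)|},\qquad m\le|\varphi'(z)|\,\delta(x)\big(1+O(|x-z|^{1/2})\big).
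\]
For $y$ near $z$, the function $G'(\cdot,y)-G(\cdot,y)$ is harmonic in $\Omega$, vanishes on $\Sigma$, and is $\lesssim\delta(y)$ on $\partial\Omega\setminus\Sigma$. Hence it is $\lesssim\delta(x)\delta(y)$ for $x\in\mathcal N$. It follows that $P'(x,z)\le P(x,z)+O(\delta(x))$ there. Altogether,
\[
m^2r^{-2}\le\delta(x)P(x,z)+O\big(\delta(x)^2|x-z|^{-3/2}\big)\qquad(x\in\Omega).
\]
By \eqref{error}, $a\le P^*(\delta q)(z)+O(1)$, uniformly in $z$. This proves \eqref{bdry} with $C=1/(1-\lambda)=1+\lambda\Gamma_2(\lambda)$.
\end{proofof}

For the pointwise bounds we write $1=\int P(\cdot,z)\,d\sigma(z)$, as in \cite{FV1}. With $h_z=P(\cdot,z)$ this gives
\begin{equation}\label{disint}
\begin{gathered}
u_1(x)=\int_{\partial\Omega}\sum_{j\ge0}T_{h_z}^j1(x)\;P(x,z)\,d\sigma(z),\\
T_{h_z}1(x)=\int_\Omega G(x,y)\frac{P(y,z)}{P(x,z)}q(y)\,dy .
\end{gathered}
\end{equation}

\begin{proofof}{Theorem \ref{plane}}
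Let $\tilde q=(q\circ\pi)|\pi'|^2$, and let $\tilde T$ be the corresponding operator on $\D$. Myrberg's formula (\cite{Ts}, Ch.~XI) states that $G(\pi(y),\pi(y'))=\sum_\gamma G_\D(y,\gamma y')$, summed over the covering group. It implies $(Tf)\circ\pi=\tilde T(f\circ\pi)$ for $f\ge0$. So $u_1\circ\pi$ is the gauge of $\tilde q$.

Given $\lambda_1>\lambda$ and $0<f\in L^2(q\,dx)$, the function $w=\sum\lambda_1^{-j}T^jf$ is finite $q\,dx$-a.e.\ and satisfies $Tw\le\lambda_1w$. Schur's test with $w\circ\pi$ gives $\|\tilde T\|\le\lambda_1$, and hence $\|\tilde T\|\le\lambda$. We may therefore assume that $\Omega=\D$ and $x=0$. Then $B_0(\zeta)=T_{h_\zeta}1(0)$, and the lower bound in \eqref{planeest} is Theorem 1.1(B) of \cite{FV2}.

Map $\D$ onto the upper half-plane, sending $\zeta$ to $\infty$. Then $h_\zeta$ becomes a multiple of $\operatorname{Im}y$. With $b=|y-y'|$ and $B=|y-\overline{y'}|$,
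\[
\frac{\operatorname{Im}y\,\operatorname{Im}y'}{G(y,y')}=\pi\,\frac{B^2-b^2}{\log B^2-\log b^2}=\pi\int_0^1b^{2-2t}B^{2t}\,dt .
\]
By Lemma \ref{metric}, the square root of this expression is a metric. So Theorem \ref{kernel}(i) applies to $K_{h_\zeta}$ with $s=2$, and \eqref{disint} gives the upper bound.

If $q$ is locally bounded in $\D$, then $B_0-P^*(\delta q)$ is bounded, by \eqref{compare}. Hence a smaller constant in \eqref{planeest} would contradict Theorem \ref{main}(ii), which is proved independently in Section \ref{examples}.
\end{proofof}

\begin{proofof}{Corollary \ref{point}}
The estimates in (i) are Theorem \ref{kernel} with $s=n-2$. For sharpness, let $\lambda'<\lambda$, and let $q$ be constant on a thin spherical shell and zero elsewhere, with $\lambda'\le Gq\le\lambda$ on the shell. Then \eqref{form} holds, and $u_1\ge1+Gq/(1-\lambda')$ everywhere. Now let $x\to\infty$, where $Gq(x)\to0$.

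For (ii), Lemma \ref{metric} shows that
\[
\rho(x,y)=|x-y|^{1-2/n}\max(|x-y|,\delta(x),\delta(y))^{2/n}
\]
is a metric on $\overline\Omega$. By \eqref{green} and \eqref{green3}, $K_{h_z}\approx i_z^{-n}$, where $i_z(x,y)=\rho(x,y)/(\rho(x,z)\rho(y,z))$. For any metric $\rho$ there is a metric $\rho_z$ with $\frac14i_z\le\rho_z\le i_z$ (\cite{BHX}, Sec.~3). Apply Theorem \ref{kernel}(ii) with $s=n$, and then \eqref{disint}.
\end{proofof}

\section{Sharpness of the Exponents}\label{examples}

All the statements of Theorem \ref{main} are invariant under dilations. After a rigid motion and a dilation of $\Omega$, there is a bi-Lipschitz map $\Phi:[-2,3]^{n-1}\times[0,2]\to\overline\Omega$ with $\delta(\Phi(y,t))\approx t$. We identify $z\in[-2,3]^{n-1}$ with the boundary point $\Phi(z,0)$. The potentials below are supported at a positive distance from the rest of $\partial\Omega$ and satisfy $\int\delta^2q\,dx<\infty$. Their balayages are therefore bounded there.

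Let $\frac13\le a<\frac12$ and $N=2^{n-1}$. Let $\cQ_0$ consist of the cube $[0,1]^{n-1}$. Obtain $\cQ_{k+1}$ by replacing each $Q\in\cQ_k$ with its $N$ corner cubes of side $a^{k+1}$. Write $c_Q$ and $\ell_Q$ for the center and side of $Q$, and $E$ for the limiting Cantor set. Since the cubes of one generation are disjoint, comparison with an integral gives
\begin{equation}\label{sum}
\sum_{Q\in\cQ_j}\frac{\ell_Q^{n-1}}{(t+|z-c_Q|)^n}\lesssim\frac1t\qquad(t\ge a^j).
\end{equation}
For $z\notin E$, let $k(z)$ be the largest $k\ge0$ with $\dist(z,E)\le a^k$, or $0$ if there is none. Put $\tau=(n-1)\log\frac1{2a}$. The cubes of $\cQ_k$ have total measure $e^{-\tau k}$, and $\{k(z)\ge k\}$ has measure $\lesssim e^{-\tau k}$. Thus
\begin{equation}\label{tail}
\int_{[-2,3]^{n-1}}e^{tk(z)}\,dz<\infty\qquad(t<\tau).
\end{equation}

For the first example let $x_Q=\Phi(c_Q,\ell_Q)$. For distinct cubes we have $|x_Q-x_R|\approx\ell_Q+\ell_R+|c_Q-c_R|$. So we can choose disjoint balls $B_Q=B(x_Q,c\ell_Q)$ with $c\ell_Q\le\delta(x_Q)/2$. For $0<\theta\le\frac14$, let $V_Q$ be the uniform probability density on the concentric ball $\theta B_Q$. Define
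\[
V=\sum_Qm_QV_Q,\qquad m_Q=\varepsilon\,\ell_Q^{n-2},
\]
and let $t(V)$ be the supremum of all $t$ for which $e^{tP^*(\delta V)}\in L^1(\sigma)$. Until the end of the proof of Lemma \ref{first}, implied constants are independent of $a$, $\theta$ and $\varepsilon$.

\begin{Lemma}\label{crit}
Given $\theta$ and $t_0,\varepsilon_0>0$, one can choose $a$ and $\varepsilon\le\varepsilon_0$ so that $t(V)=t_0$.
\end{Lemma}

\begin{proof}
By \eqref{green}, $P^*(\delta V)\approx\varepsilon S$, where $S(z)=\sum_Q\ell_Q^n(\ell_Q+|z-c_Q|)^{-n}$. On the cubes of $\cQ_k$ we have $S\gtrsim k+1$. Since every cube meets $E$, \eqref{sum} shows that generation $j$ contributes $\lesssim a^j/(a^j+\dist(z,E))$ to $S$. Hence $S\lesssim1+k(z)$. It follows that $\varepsilon\,t(V)\approx\tau$. The product $\varepsilon\,t(V)$ does not depend on $\varepsilon$, and $\tau\to0$ as $a\to\frac12$. Choose $a$ close to $\frac12$, and then choose $\varepsilon$.
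\end{proof}

\begin{proofof}{Theorem \ref{main}(iii)}
Take $\theta=\frac14$ and $t_0=(1+C)/2$. Since $V\lesssim\varepsilon\delta^{-2}$, Hardy's inequality shows that $V$ has form bound $\lambda_0\lesssim\varepsilon$. For small $\varepsilon_0$ we have $\lambda_0\le\lambda$ and $1+\kappa_2\lambda_0\Gamma_n(\lambda_0)<t_0$. By part (i), problem \eqref{dir} is solvable for $q=V$. But \eqref{bal} fails, because $C>t(V)$.
\end{proofof}

We next concentrate each $m_QV_Q$ on a very small shell. This multiplies its effect on the gauge by nearly $1/(1-\lambda)$, and hardly changes its balayage.

\begin{Lemma}\label{first}
If $n\ge2$ and $0<C<1/(1-\lambda)$, there is a locally bounded $q\ge0$ satisfying \eqref{form} and \eqref{bal} whose gauge is not finite a.e.
\end{Lemma}

\begin{proof}
By Harnack's inequality there is $b=b(n)$ such that every positive harmonic function $h$ on a ball $B$ satisfies $\sup_{\theta B}h\le(1+b\theta)\inf_{\theta B}h$. Choose $\lambda'\in(0,\lambda)$, $\theta$ and $t_0$ with
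\[
C\,\frac{1+\theta}{1-\theta}<t_0<t_1:=\frac1{(1+b\theta)(1-\lambda')+\theta}.
\]
Let $\lambda''=(\lambda+\lambda')/2$. Take $V$ from Lemma \ref{crit}, with $\varepsilon_0$ small in terms of $\theta,\lambda,\lambda'$ and $\Omega$.

The function $G(\cdot,x_Q)$ differs from the fundamental solution by a harmonic function whose oscillation on $B_Q$ is $\lesssim\ell_Q^{2-n}$. Thus $m_QG(\cdot,x_Q)$ has oscillation $\lesssim\varepsilon$ on each sphere about $x_Q$ in $B_Q$. It is at most $C_\theta\varepsilon$ on $\partial(\theta B_Q)$, and it tends to $\infty$ at $x_Q$. So it lies strictly between $\lambda'$ and $\lambda''$ on some sphere inside $\theta B_Q$. On that sphere, $G(\cdot,x_Q)$ equals the potential of the normalized surface measure. Thickening the sphere slightly, we get a shell $E_Q\subset\theta B_Q$ whose uniform probability density $\eta_Q$ satisfies
\[
\lambda'\le m_QG\eta_Q\le\lambda''\quad\text{on }E_Q .
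\]
Let $q=\sum m_Q\eta_Q$. By the mean value property, $P^*\eta_Q=P^*V_Q$, and $G\eta_Q=GV_Q=G(\cdot,x_Q)$ outside $B_Q$. In particular $P^*(\delta q)\le\frac{1+\theta}{1-\theta}P^*(\delta V)$, so \eqref{bal} holds.

Let $w=\ell_Q^{1/2}$ on $E_Q$. For $x\in E_Q$, \eqref{green} and \eqref{sum} give
\[
\sum_{R\ne Q}m_R\,\ell_R^{1/2}G(x,x_R)\lesssim\varepsilon\,\ell_Q\sum_{j\ge0}\frac{a^{j/2}}{\ell_Q+a^j}\lesssim\varepsilon\,\ell_Q^{1/2}.
\]
Hence $Tw\le(\lambda''+O(\varepsilon))w\le\lambda w$ on the shells, and \eqref{form} follows.

Suppose that the gauge $u$ of $q$ is finite a.e. Put $u_Q=\inf_{E_Q}u$, and define
\[
\tilde u=1+\sum_Ru_Rm_RGV_R,\qquad h_Q=1+\sum_{R\ne Q}u_Rm_RG(\cdot,x_R).
\]
Since $u=1+Tu$, we have $u\ge h_Q+u_Qm_QG\eta_Q$ in $B_Q$. So $h_Q$ is harmonic in $B_Q$. Taking the infimum over $E_Q$ gives $\inf_{\theta B_Q}h_Q\le(1-\lambda')u_Q$. Also $m_QGV_Q\le C_\theta\varepsilon\le\theta$. Therefore, on $\theta B_Q$,
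\[
\tilde u=h_Q+u_Qm_QGV_Q\le u_Q/t_1 .
\]
It follows that $\tilde u\ge1+G(t_1V\tilde u)$ in $\Omega$. By iteration, the gauge of $t_1V$ is at most $\tilde u\not\equiv\infty$. Now \eqref{nec} gives $t(V)\ge t_1>t_0$, a contradiction.
\end{proof}

For $n\ge3$ and $\lambda$ near $1$, a larger effect comes from a tree of thin tubes lying close to the boundary.

\begin{Lemma}\label{second}
Let $n\ge3$. There is $c_0=c_0(\Omega)>0$ with the following property. If $M$ is a positive integer, $\frac12\le\lambda<1$, and
\begin{equation}\label{Mcond}
1-\lambda<\frac{c_0}{M^2}\sum_{h=1}^Mh^{2-n},
\end{equation}
then some locally bounded $q\ge0$ satisfies \eqref{form}, satisfies \eqref{bal} with $C=c_0M^{n-1}$, and has a gauge that is not finite a.e.
\end{Lemma}

\begin{proof}
Fix $a\in[\frac13,\frac12)$ with $Na^{n-2}>1$, and note that $Na^n<1$. Implied constants will not depend on $M$ or $\lambda$.

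\emph{Construction.} For $Q\in\cQ_k$, $k\ge1$, let $\gamma_Q:[0,1]\to\R^{n-1}$ run at constant speed from the center of the parent of $Q$ to $c_Q$ along two segments. The first segment changes only the first coordinate, and the second changes the others. At every point of $\gamma_Q$, the first or the second coordinate is the midpoint of a gap of length $\approx a^k$ in the one-dimensional Cantor set. Hence $\dist(\gamma_Q(t),E)\approx a^k$. Put
\[
d_k=a^k/M,\qquad\alpha_k=N^{-k/2}d_k^{(n-2)/2},\qquad\varphi_k=N^{-k/2}d_k^{-(n-2)/2}.
\]
For $1\le i\le M$, let $B_{Q,i}$ be the ball of radius $cd_k$ about $\Phi(\gamma_Q(i/M),d_k)$, with $c$ so small that $\delta\approx d_k$ on it. These balls may overlap. Spread mass $\alpha_k$ uniformly over each of them. Let $\mu^k$ be the sum of these densities over generation $k$, and define
\[
\mu=\sum_{k\ge1}\mu^k,\qquad\varphi=G\mu,\qquad q=\lambda\mu/\varphi .
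\]

\emph{Estimates for $q$.} Let $\dist(z,E)\approx a^k$, and set
\[
W_j(z)=\sum_{R\in\cQ_j}\sum_{i=1}^M\big(d_j+|z-\gamma_R(i/M)|\big)^{-n}.
\]
We claim that, for a suitable constant $j_0$ and with $l=\min(j,k)$,
\begin{equation}\label{W}
W_j\lesssim d_j^{-n}\ \text{ for all }j,\qquad W_j\lesssim MN^{j-l}a^{-ln}\ \text{ if }|j-k|>j_0 .
\end{equation}
A single path contributes $\lesssim d_j^{-n}$, since its $i$th and $i'$th points are $\approx d_j|i-i'|$ apart. Only $O(1)$ paths of generation $j$ come within $a^j$ of $z$. By \eqref{sum}, the others contribute $\lesssim Ma^{-jn}\le d_j^{-n}$ in total. This proves the first bound. If $|j-k|>j_0$, then all paths of generation $j$ are at distance $\gtrsim a^l$ from $z$. There are $N^j$ of them, and for $0\le m\le l$ at most $O(N^{j-m})$ come within $a^m$ of $z$. So $W_j\lesssim M\sum_{m\le l}N^{j-m}a^{-mn}$, which gives the second bound because $Na^n<1$.

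Let $x\in B_{Q,i}$ with $Q\in\cQ_k$, and let $z=\gamma_Q(i/M)$. By \eqref{green3}, the mean of $G(x,\cdot)$ over a ball $B_{R,i'}$ of generation $j$ is
\[
\lesssim d_kd_j\big(d_k+d_j+|z-\gamma_R(i'/M)|\big)^{-n}.
\]
Hence \eqref{W} gives
\begin{equation}\label{decay}
G\mu^j(x)\lesssim\alpha_jd_kd_jW_j(z)\lesssim(Na^n)^{|j-k|/2}\varphi_k .
\end{equation}
The ball $B_{Q,i}$ itself contributes $\gtrsim\alpha_kd_k^{2-n}=\varphi_k$ to $\varphi(x)$. Thus $\varphi\approx\varphi_k$ on all balls of generation $k$. Since $T\varphi=\lambda\varphi$, Schur's test gives \eqref{form}.

Each ball of generation $j$ contributes mass $\approx\alpha_j/\varphi_j=d_j^{n-2}$ to $q$. By \eqref{green} and \eqref{W},
\[
P^*(\delta q)(z)\lesssim\sum_jd_j^nW_j(z)\lesssim1+M^{1-n}(1+k(z)).
\]
By \eqref{tail}, condition \eqref{bal} holds with $C=c_0M^{n-1}$ if $c_0$ is small.

\emph{Nonexistence.} Suppose that the gauge $u$ is finite a.e., and let $\psi=\log(u/\varphi)$. From $u\ge Tu$ we get, a.e.,
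\[
\lambda\int G(x,y)\,e^{\psi(y)-\psi(x)}\,d\mu(y)\le\varphi(x).
\]
Let $\mu_L=\mu^1+\dots+\mu^L$. Replace $\mu$ by $\mu_L$ on the left, integrate against $\mu_L$, and symmetrize. This yields
\begin{multline*}
\lambda\iint G(x,y)\cosh(\psi(x)-\psi(y))\,d\mu_L\,d\mu_L\\ \le\int G\mu_L\,d\mu_L+\int G(\mu-\mu_L)\,d\mu_L .
\end{multline*}
Since $\alpha_k\varphi_k=N^{-k}$, estimate \eqref{decay} shows that the two terms on the right are $\lesssim ML$ and $\lesssim M$ respectively. Using $\cosh t\ge1+t^2/2$, we obtain
\begin{equation}\label{logenergy}
\mathcal E_L:=\iint G(x,y)(\psi(x)-\psi(y))^2\,d\mu_L\,d\mu_L\lesssim(1-\lambda)ML+M .
\end{equation}

Give the balls $B_{Q,i}$, $Q\in\cQ_k$, the index $p=(k-1)M+i$. Let $\Psi_p$ be the average, over these $N^k$ balls, of the mean value of $\psi$. It is finite because $u\ge1$ is superharmonic. Also, since $u\ge1$,
\begin{equation}\label{growth}
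\Psi_p\ge-\log\varphi_k-O(1)\ge\beta k-O(1),\qquad\beta=\tfrac12\log(Na^{n-2})>0 .
\end{equation}
From here on, $O(1)$ may depend on $M$ and $u$, but not on $k$ or $L$.

Let $1\le h\le M$. Pair each ball of index $p+h$ with the ball of index $p$ belonging to the same cube or to its parent. There are at least $N^k$ such pairs, and every ball of index $p$ occurs equally often. Points of two paired balls are within $\lesssim hd_k$ of each other. So $G\gtrsim d_k^{2-n}h^{-n}$ between them, by \eqref{green}, while the product of the two masses is $\approx\alpha_k^2=N^{-k}d_k^{n-2}$. Jensen's inequality now gives
\[
\mathcal E_L\gtrsim\sum_{h=1}^Mh^{-n}\sum_{p=1}^{LM-h}(\Psi_{p+h}-\Psi_p)^2 .
\]
By telescoping and \eqref{growth}, $\sum_{p=1}^{LM-h}(\Psi_{p+h}-\Psi_p)\ge h(\beta L-O(1))$. Hence, for large $L$, the Cauchy--Schwarz inequality yields
\[
\mathcal E_L\gtrsim\frac{(\beta L-O(1))^2}{LM}\sum_{h=1}^Mh^{2-n}.
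\]
Combine this with \eqref{logenergy}, divide by $L$, and let $L\to\infty$. We find that $M^{-2}\sum_{h\le M}h^{2-n}\lesssim1-\lambda$. This contradicts \eqref{Mcond} if $c_0$ is small.
\end{proof}

\begin{proofof}{Theorem \ref{main}(ii)}
For $n=2$ the assertion is Lemma \ref{first}. Let $n\ge3$. The sum in \eqref{Mcond} is at least $1$, and at least $\log M$ if $n=3$. Hence there are $c_1>0$ and $\lambda_1<1$ such that \eqref{Mcond} holds for $\lambda\ge\lambda_1$ with
\[
M=\lfloor c_1\Gamma_n(\lambda)^{1/(n-1)}\rfloor .
\]
Increasing $\lambda_1$, we may assume that $c_0M^{n-1}\ge1+\kappa_1\lambda\Gamma_n(\lambda)$ for some $\kappa_1>0$ and all $\lambda\ge\lambda_1$. Lemma \ref{second} settles this range. For $\lambda<\lambda_1$ we have $\Gamma_n(\lambda)\lesssim(1-\lambda)^{-1}$. After decreasing $\kappa_1$, it follows that $1+\kappa_1\lambda\Gamma_n(\lambda)\le1/(1-\lambda)$, and Lemma \ref{first} applies.
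\end{proofof}

\begin{Rem}\rm
1. The proof of Theorem 1.5 in \cite{FV1} shows that the problem
\[
-\triangle v=|\nabla v|^2+q\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,
\]
has a very weak solution in $L^{1,2}_{loc}(\Omega)$ if and only if $u_1<\infty$ a.e., and that $v=\log u_1$ is then a solution. So the existence and nonexistence statements of Theorem \ref{main} hold for this problem with the same constants.

2. Estimate \eqref{bdry} holds at every boundary point, so it also covers boundary data $f\ge0$. By Fubini's theorem, the minimal solution $u_f=\sum T^j(Pf)$ satisfies
\[
\|u_f\|_{L^1(\Omega)}=\int_{\partial\Omega}P^*(1+u_0q)\,f\,d\sigma\le C(\Omega,\lambda)\int_{\partial\Omega}e^{CP^*(\delta q)}f\,d\sigma,
\]
with the exponent $C$ of Theorem \ref{main}(i).

3. For $n\ge3$ we have not found the exact value of the best exponent. Theorem \ref{main} shows that the planar value $1/(1-\lambda)$ is too small when $\lambda$ is near $1$. It also shows that for $\lambda=1$ no exponent in \eqref{bal} is sufficient, in any dimension.
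\end{Rem}

\end{document}
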